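# Localized traveling waves of the zero-energy Novikov–Veselov equation: the exact set of velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\sigma>1$, the zero-energy Novikov–Veselov equation has a nonzero traveling wave with velocity $c\in\mathbb C$ and decay $O(|z|^{-\sigma})$ if and only if $c^3\in(-\infty,0]$. For $\sigma>2$, every traveling wave is an elementary function with quantized mass, and no nonzero wave decays faster than all powers. This strengthens and corrects a nonexistence theorem stated by Kazeykina for $\sigma>4$.

## 1. Introduction

Write $z=x+iy$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. The Novikov–Veselov equation at zero energy is
$$v_t=4\operatorname{Re}\big(4\partial^3v+\partial(vw)\big),\qquad \bar\partial w=-3\partial v,\qquad v=\bar v .$$
A *traveling wave of class $\sigma$* with velocity $c\in\mathbb C$ is a solution $v=V(z-ct)$, $w=W(z-ct)$ such that $W$ is continuous and tends to $0$ at infinity, $V\in C^3$, and
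$$|\nabla^jV(z)|\le C(1+|z|)^{-\sigma},\qquad 0\le j\le3 .$$

### Previous results

Following Novikov's approach at positive energy [N], Kazeykina [K1] excluded nonzero waves of class $\sigma>2$ whose profile is of conductivity type. Nachman, Perry and Tataru [NPT] proved global dispersive bounds for data with $-\Delta+v\ge0$. Both results concern nonnegative Schrödinger operators, for which $\int v\ge0$.

Without a spectral assumption, the strongest statement I know is the main theorem of [K2]: *every traveling wave of class $\sigma>4$ vanishes.* That statement needs correction. The stationary solution
$$V=-32|z|^2(1+|z|^4)^{-2},$$
recorded by Kazeykina and Muñoz [KM], is of class $6$. In Appendix A.4 of [K2], the integration by parts of $I_9$ omits a boundary term proportional to $\int v$. The term arises because $w\sim 3\pi^{-1}z^{-2}\int v$, while the second normalized eigenfunction grows like $z$. We do not use the conclusions of [K2].

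### New results

**Theorem 1.** *If $c^3\notin(-\infty,0]$, every traveling wave of class $\sigma>1$ with velocity $c$ vanishes identically.*

Thus, for all velocities off three rays, the exponent $4+\varepsilon$ drops to $1+\varepsilon$. No smallness, spectral condition or integrability of $V$ is required. On the three rays, a rotation and a scaling reduce $c$ to $0$ or $-24$.

**Theorem 2.** *Let $V\not\equiv0$ be a traveling wave of class $\sigma>2$, normalized so that $c\in\{0,-24\}$.*

1. *If $c=0$, then $V$ is a rational function of $x,y$, and $\int V=-\frac{4\pi}3(d+1)(d+2)$ for an integer $d\ge1$.*
2. *If $c=-24$, then $V$ is a rational function of $x,y,\cos2y,\sin 2y$, and $\int V=-4\pi d(d+1)$ for an integer $d\ge1$.*

*Consequently, a wave of class $\sigma>2$ with any velocity vanishes if $\int V>-8\pi$, or if $V=O(|z|^{-j})$ for every $j$.*

This contains the result of [K1]. The constant $-8\pi$ is attained by the stationary wave $-8(1+|z|^2)^{-2}$.

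**Theorem 3.** *If $c^3\in(-\infty,0]$, then for every $\sigma<\infty$ there is a nonzero real-analytic traveling wave of class $\sigma$ with velocity $c$. For $c\ne0$ and every $n\ge1$, there is one of class $2n$ with $\int V=-4\pi n(n+1)$.*

So the set of velocities in Theorem 1 is optimal, and no finite power can replace "every $j$" in Theorem 2. In particular, the statement of [K2] also fails for moving waves. The simplest moving wave, of class 2, is
$$v=-2\Delta\log\Big((x+24t)^2+y^2+\tfrac12\cos2y-\tfrac14\Big).$$
I do not know whether the exponent $1$ in Theorem 1 is optimal.

The rigidity proofs rest on one observation. For a traveling wave, the Faddeev solutions satisfy a $6\times6$ system of ordinary differential equations along every line. On lines far from the origin, this system is a small perturbation of a constant one.

## 2. Reduction to ordinary differential equations

Put $u=-V/4$, $q=W/12$, $\kappa=c/24$, $Q=\kappa+q$ and $F=\partial^2u+3Qu$. The traveling wave equation becomes
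$$\partial F+\bar\partial\bar F=0,\qquad \bar\partial Q=\partial u.\tag{1}$$
If $a^3>0$, the substitution $(u,Q)\mapsto(|a|^2u(az),a^2Q(az))$ preserves (1) and replaces $\kappa$ by $a^2\kappa$. Hence $\kappa^3<0$ reduces to $\kappa=-1$.

In Sections 2–5 the wave is of class $\sigma>1$. By Liouville's theorem $q=(\pi z)^{-1}*\partial u$. Integration by parts gives
$$q(z)=-\frac1\pi\int_{|\zeta-z|>1}\frac{u(\zeta)}{(z-\zeta)^2}\,d^2\zeta+O(|z|^{-\sigma}).$$
Thus $q=O(|z|^{-1-\delta})$ for some $0<\delta\le\min(1,\sigma-1)$. If $\sigma>2$, we take $\delta=1$, and
$$q=-\beta z^{-2}+o(|z|^{-2}),\qquad \beta=\frac1\pi\int u=-\frac1{4\pi}\int V.\tag{2}$$

Let
$$L=\partial\bar\partial+u,\qquad A_+=\partial^3+3Q\partial,\qquad A_-=\bar\partial^3+3\bar Q\bar\partial,\qquad A=A_++A_- .$$
Using only $\bar\partial Q=\partial u$, one computes Manakov's identity
$$[L,A]=3(\partial Q+\bar\partial\bar Q)L-(\partial F+\bar\partial\bar F).\tag{3}$$
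By elliptic regularity, $q\in W^{3,p}_{\rm loc}$ and solutions of $L\psi=0$ lie in $W^{5,p}_{\rm loc}$ for all $p<\infty$. So (3) applies to them, and $A$ preserves $\ker L$.

Suppose $L\psi=0$ and $A\psi=\lambda\psi$. Define the jet
$$\vec\psi=(\psi_0,\psi_1,\psi_2,\psi_{-1},\psi_{-2},\psi_3)^T=\big(\psi,\partial\psi,\partial^2\psi,\bar\partial\psi,\bar\partial^2\psi,\tfrac12(A_+-A_-)\psi\big)^T .$$
Then
$$\begin{aligned}
&\partial\psi_0=\psi_1,\qquad\partial\psi_1=\psi_2,\qquad\partial\psi_2=\tfrac\lambda2\psi_0-3Q\psi_1+\psi_3,\\
&\partial\psi_{-1}=-u\psi_0,\qquad\partial\psi_{-2}=-u_{\bar z}\psi_0-u\psi_{-1},\\
&\partial\psi_3=\bar F\psi_0+\tfrac\lambda2\psi_1-u_{\bar z}\psi_{-1}+u\psi_{-2}.
\end{aligned}$$
The $\bar\partial$-equations follow by conjugating the coefficients other than $\lambda$, exchanging $\psi_j$ with $\psi_{-j}$ for $j=1,2$, and changing the sign of $\psi_3$. The derivative in a unit direction $\alpha\in\mathbb C$ therefore satisfies
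$$(\alpha\partial+\bar\alpha\bar\partial)\vec\psi=\big(\Lambda_\lambda(\alpha)+B(z,\alpha)\big)\vec\psi.\tag{4}$$
Here $\Lambda_\lambda$ is the constant matrix obtained for $u=q=0$. The matrix $B$ is traceless, bounded, independent of $\lambda$, and $O(|z|^{-1-\delta})$. On the line $\ell(\alpha,R)=i\alpha R+\alpha\mathbb R$, with $R\geq1$,
$$\|B\|_{L^1}\le CR^{-\delta},\qquad\|B\|_{L^\infty}\le CR^{-1-\delta}.\tag{5}$$
The transfer matrix of (4) along any segment is invertible and entire in $\lambda$.

**The constant system.** Let $P_+(k)=k^3+3\kappa k$ and $P_-(k)=k^3+3\bar\kappa k$. Put
$$Z=\{0,\pm\sqrt{-\kappa}\},\qquad \Sigma=\{0,\pm\lambda_0,\pm\bar\lambda_0\},\qquad\lambda_0^2=-4\kappa^3 .$$
The *exponents* at $\lambda$ are the six real-linear forms $\alpha\mapsto k\alpha$ with $P_+(k)=\lambda$, and $\alpha\mapsto l\bar\alpha$ with $P_-(l)=\lambda$. For $\lambda\notin\Sigma$ they are distinct. They are the joint eigenvalues of the matrices $\Lambda_\lambda(\alpha)$, with the following eigenvectors and dual rows:
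$$\begin{aligned}
E^+(k)&=(1,k,k^2,0,0,\tfrac\lambda2)^T,& &\frac{(\frac\lambda2,k^2,k,0,0,1)}{kP_+'(k)},\\
E^-(l)&=(1,0,0,l,l^2,-\tfrac\lambda2)^T,& &\frac{(\frac\lambda2,0,0,l^2,l,-1)}{lP_-'(l)}.
\end{aligned}\tag{6}$$
The matrix $M^0(\lambda)$ of the six eigenvectors satisfies
$$\det M^0=\pm\lambda\prod_{i<j}(k_i-k_j)(l_i-l_j).\tag{7}$$
By continuity, for every $\lambda$ the matrices $\Lambda_\lambda(\alpha)$ commute and the exponents give their eigenvalues. A cluster of exponents separated from the others has a locally bounded spectral projection.

A matrix $N$ has a *dichotomy with constant $K$* if there is a projection $\mathsf P$ commuting with $N$ such that
$$G(s)=e^{sN}\mathsf P\quad(s>0),\qquad G(s)=-e^{sN}(1-\mathsf P)\quad(s<0)$$
satisfies $\|G\|\le K$. Every diagonalizable matrix has one, with $K$ bounded by the sum of the norms of its spectral projections. The next lemma is the classical argument of Levinson.

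**Lemma 4.** *Let $N$ have a dichotomy with constant $K$. If $Y'=NY+f$ on $\mathbb R$, $f\in L^1$, and $Y(\pm\infty)=E\in\ker N$, then $Y=E+G*f$. If $f=BY$ and $K\|B\|_{L^1}\le\frac12$, then $\sup|Y|\le2|E|$.*

*Proof.* Apply Duhamel's formula to $\mathsf P(Y-E)$ from $-\infty$ and to $(1-\mathsf P)(Y-E)$ from $+\infty$. Then take suprema. ∎

**Lemma 5.** *Let $k_1\notin Z$ and $\lambda_1\in\mathbb C$. For all but finitely many directions $\alpha$, the matrix $\Lambda_\lambda(\alpha)-k\alpha$ has a dichotomy with a uniform constant for $(k,\lambda)$ near $(k_1,\lambda_1)$.*

*Proof.* An exponent at $\lambda_1$ whose real part is the form $\operatorname{Re}(k_1\alpha)$ must be $k_1\alpha$ or $\bar k_1\bar\alpha$. Since $k_1\notin Z$, these two forms differ and each occurs at most once. So for generic $\alpha$, all purely imaginary eigenvalues of $\Lambda_{\lambda_1}(\alpha)-k_1\alpha$ are simple. Their projections stay bounded nearby, and the other eigenvalues stay away from the imaginary axis. ∎

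## 3. Faddeev solutions

Let $C_b$ be the space of bounded continuous functions on $\mathbb C$, and $C_0$ the subspace of functions tending to zero.

**Proposition 6.** *For each $k\notin Z$ there is a unique solution $\psi^+=e^{kz}m(z,k)$ of $L\psi=0$ with $m-1\in C_0$. It satisfies $A\psi^+=P_+(k)\psi^+$. The map $k\mapsto m-1$ is holomorphic on $(\mathbb C\setminus Z)\cup\{\infty\}$, with values in $C_0$ and in $C^4_{\rm loc}$. At infinity,*
$$m=1+\sum_{j\ge1}m_j(z)k^{-j},\qquad u=-\bar\partial m_1,\qquad q=-\partial m_1.\tag{8}$$

*Proof.* We use Faddeev's fundamental solution $g(kz)$ of $\bar\partial(\partial+k)$; see [BLMP]. Here $g(z)=-\frac2\pi e^{-z}\operatorname{Re}E_1(-z)$, where $E_1$ is the exponential integral. This function is continuous off $0$ and satisfies $|g(z)|\le C/|z|$.

We have $u\in L^p\cap L^\infty$ for some $p<2$. By Hölder's inequality, dominated convergence and the Arzelà–Ascoli theorem, $K_kf=g(k\,\cdot)*(uf)$ is compact from $C_b$ to $C_0$. It is norm continuous in $k\neq0$, and $\|K_k\|\le C/|k|$.

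The symbol of $\bar\partial(\partial+k)$ has only two real zeros, so this operator is injective on $C_0$. Therefore
$$\mathcal K=\{n\in C_0:L(e^{kz}n)=0\}=\ker(1+K_k),$$
and this space is finite-dimensional. By interior estimates, its elements tend to zero together with their derivatives up to order four. So $e^{-kz}Ae^{kz}$ maps $\mathcal K$ to itself.

If $\mathcal K\ne0$, take an eigenvector $n$, with eigenvalue $\lambda$, and put $\psi=e^{kz}n$. Then $Y=e^{-kz}\vec\psi$ tends to zero and solves (4) with $\Lambda_\lambda(\alpha)-k\alpha$ in place of $\Lambda_\lambda(\alpha)$. By (5) and Lemmas 4 and 5, $Y=0$ on a distant line, and hence everywhere. This contradiction shows $\mathcal K=0$.

Thus $m=(1+K_k)^{-1}1$ exists, is unique, is continuous in $k$, and equals $1+O(1/k)$. The function $e^{-kz}(A-P_+(k))\psi^+$ lies in $\mathcal K$, so it vanishes.

Put $Y^+=e^{-kz}\vec\psi^{\,+}$, which tends to $E^+(k)$ as $|z|\to\infty$. Suppose $P_+(k_1)\notin\mathbb R$. Then $\bar k_1\bar\alpha$ is not an exponent at $P_+(k_1)$. In Lemma 5 with $\lambda=P_+(k)$, the only eigenvalue near the imaginary axis is therefore identically zero, and $G$ can be chosen holomorphic in $k$.

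The Neumann series for $Y^+=E^++G*(BY^+)$ shows that $Y^+$ is holomorphic near $k_1$ on a distant line. By (4) the same holds for all $z$. Continuity and Morera's theorem extend holomorphy across the analytic arcs $\{P_+(k)\in\mathbb R\}\setminus Z$. Cauchy's formula and interior estimates give holomorphy in the stated spaces.

Finally, the identities in (8) are the coefficient of $k^0$ in $e^{-kz}L\psi^+=0$ and the coefficient of $k$ in $e^{-kz}(A-P_+(k))\psi^+=0$. ∎

Write $m^+=m$, $m^-(z,l)=\overline{m(z,\bar l)}$, $\psi^-=e^{l\bar z}m^-$ and $Y^-=e^{-l\bar z}\vec\psi^{\,-}$. Since $L$ and $A$ are real operators, $L\psi^-=0$ and $A\psi^-=P_-(l)\psi^-$. The last components of $Y^\pm$ are
$$Y_3^\pm=\pm\big(\tfrac\lambda2m^\pm-A_\mp m^\pm\big).\tag{9}$$

For $\lambda\notin\Sigma$, let $M(z,\lambda)$ have the six columns $Y^+(z,k_j)$, $Y^-(z,l_j)$. Then $M\to M^0$ as $|z|\to\infty$. Since $\operatorname{tr}B=0$, we have $\det M=\det M^0$.

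Let $D$ be the diagonal matrix that multiplies the component with index $j$ by $|\lambda|^{-|j|/3}$. By (7)–(9), for fixed $z$ and $\lambda\to\infty$,
$$DM=DM^0+O(|\lambda|^{-1/3}),\qquad (DM^0)^{\pm1}=O(1).\tag{10}$$
In particular $M^{-1}=O(1)$.

**Lemma 7.** *If $\kappa\ne0$, then $Y^\pm(z,\cdot)$ are holomorphic at $0$.*

*Proof.* It suffices to treat $Y^+$. Near $k=0$ we use $\lambda=P_+(k)$ as a coordinate. Let $l$ be the small root of $P_-(l)=\lambda$, and call $k\alpha$ and $l\bar\alpha$ the slow exponents. By (6), the projections of the other four exponents are bounded. Each slow projection is $O(1/|k|)$, and their sum is bounded.

*A bound on the axes.* If $\lambda$ is real then $l=\bar k$, and if $\lambda$ is imaginary then $l=-\bar k$. In both cases there is a unit $\alpha$ with $k\alpha=l\bar\alpha$. The matrix $\Lambda_\lambda(\alpha)-k\alpha$ then vanishes on the slow space, so it has a dichotomy with a uniform constant. Lemma 4, on a line at a fixed large distance, shows that $Y^+(z,k)$ is bounded for such small $\lambda$.

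*A bound in all directions.* Fix $\alpha$ so that the four other exponents have nonzero real parts at $\lambda=0$. Changing the sign of $\alpha$ if necessary, assume $\operatorname{Re}(l\bar\alpha-k\alpha)\le0$. Put the slow space in the range of $\mathsf P$. Then, for constants $C_1,\gamma>0$,
$$\|G(s)\|\le C_1|k|^{-1}\mathbf 1_{s>0}+C_1e^{-2\gamma|s|}.$$
On $\ell(\alpha,1/|k|)$ let $b=\|B\|$ and $\Phi(s)=4C_1|k|^{-1}\int_{-\infty}^sb$. By (5), for small $k$ we have $0\le\Phi'\le\gamma$ and $\Phi\le C/|k|$. Hence
$$\int\|G(s-s')\|\,b(s')e^{\Phi(s')}ds'\le\Big(\frac14+\frac{2C_1}\gamma\|b\|_\infty\Big)e^{\Phi(s)}\le\frac12e^{\Phi(s)} .$$
The integral equation gives $|Y^+|\le2|E^+|e^{\Phi}$ on this line. Transport by (4) over a distance $O(1/|k|)$ gives $|Y^+(z,k)|\le e^{C/|\lambda|}$ for fixed $z$.

The Phragmén–Lindelöf principle in the four quadrants of the variable $1/\lambda$ now shows that $Y^+$ is bounded near $0$. ∎

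## 4. Proof of Theorem 1

The hypothesis says that $\lambda_0$ is not real. In particular $\kappa\neq0$. Define
$$\Pi(z,\lambda)=M\operatorname{diag}(1,1,1,0,0,0)M^{-1},$$
and define $\Pi^0$ in the same way from $M^0$. These projections do not depend on the ordering of the roots, so they are holomorphic on $\mathbb C\setminus\Sigma$. Put $X=\Pi-\Pi^0$. By Lemma 7 and (7), $X$ has at most a simple pole at $\lambda=0$.

**Step 1: the nonzero points of $\Sigma$ are removable.** Let $\lambda_*$ be such a point. Since it is not real, $P_+(k)=P_-(l)=\lambda_*$ implies $k\ne\bar l$. Choose $\alpha$ with $\operatorname{Re}(k\alpha)\ne\operatorname{Re}(l\bar\alpha)$ for all these pairs.

For $\lambda$ near $\lambda_*$, the projection $\Pi^0$ is bounded. The map $[\Lambda_\lambda(\alpha),\cdot\,]$ has no spectrum near the imaginary axis on the matrices that are off-diagonal with respect to $\Pi^0$. Its Green function on that space decays exponentially, uniformly in $\lambda$.

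For such $\lambda\neq\lambda_*$, let $\xi(R)$ be the supremum of $\|X\|$ on $\ell(\alpha,R)$. This function is continuous and tends to zero as $R\to\infty$. Along the line,
$$X'=[\Lambda_\lambda(\alpha),X]+[B,\Pi^0+X].$$
So the off-diagonal blocks of $X$ are bounded by $CR^{-1-\delta}(1+\xi)$. The identity $\Pi^2=\Pi$ reads $X-\Pi^0X-X\Pi^0=X^2$, so the diagonal blocks are bounded by $C\xi^2$. Thus
$$\xi\le C_2R^{-1-\delta}(1+\xi)+C_2\xi^2,$$
with $C_2$ independent of $\lambda$.

There is an $R_0$, independent of $\lambda$, such that this inequality excludes $\xi(R)=1/(2C_2)$ for $R\ge R_0$. By continuity $\xi(R_0)<1/(2C_2)$. Transport by (4) shows that $\Pi(z,\cdot)$ is bounded near $\lambda_*$ for each $z$.

**Step 2: $F=0$.** By (10), $DXD^{-1}\to0$ as $\lambda\to\infty$, so the first row of $X$ tends to zero. By Liouville's theorem this row equals $b(z)/\lambda$ for some row vector $b(z)$.

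The first row of $\Pi^0$ is $(\frac12,0,0,0,0,\frac1\lambda)$. Taking first components in $\Pi Y^+=Y^+$ and $\Pi Y^-=0$, and using (9), we obtain
$$b\,Y^+=A_-m^+,\qquad b\,Y^-=-A_+m^- .$$
The right sides tend to zero at infinity in the spectral parameter. We have $Y^+_j\sim k^j$ for $j=0,1,2$, $Y_3^+\sim k^3/2$, and $Y^+_{-1},Y^+_{-2}\to0$. So the first identity forces $b_3=b_2=b_1=b_0=0$. The second then forces $b_{-2}=b_{-1}=0$.

Hence $A_-m=0$. The coefficient of $1/k$ gives $0=A_-m_1=-\bar F$.

**Step 3: $u=0$.** From $F=0$ we get
$$\partial u_z=-3Qu,\qquad\partial u_{z\bar z}=-3Qu_{\bar z}-3uu_z,$$
together with the conjugate equations. So $(u,u_z,u_{\bar z},u_{z\bar z})$ solves a $4\times4$ system of the form (4), with a perturbation satisfying (5).

Its constant part is the tensor sum of the systems $\partial^2=-3\kappa$ and $\bar\partial^2=-3\bar\kappa$. It is diagonalizable because $\kappa\ne0$. By Lemma 4 with $E=0$, the solution vanishes on a distant line, and hence everywhere. Thus $u=0$ and $q=0$. ∎

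## 5. Proof of Theorem 2

Now $\sigma>2$ and $\delta=1$. By Theorem 1 we may assume $\kappa\in\{0,-1\}$. Write $P=P_+=P_-$.

### 5.1. The function $m$ is rational in $k$

We show that $Y^+(0,k)$ has at most a pole at each point of $Z$. By (4) and (8), $Y^\pm(z,\cdot)$ are then rational, with pole orders bounded independently of $z$.

**The case $\kappa=-1$.** By Lemma 7, only $k_*=\pm1$ need attention. Near $k_*$ the projections in (6) are $O(|k-k_*|^{-1})$. Take $R=C_3/|k-k_*|$ with $C_3$ large. Lemma 4 on $\ell(1,R)$ gives $|Y^+(iR,k)|\le C$.

The roots of $P=P(k)$ lie within $O(1/R)$ of the real numbers $k_*,k_*,-2k_*$. So the eigenvalues of $N=\Lambda_\lambda(i)-ik$ have real parts $O(1/R)$. The exponents form separated clusters of sizes $2,2,1,1$. It follows that $\|e^{sN}\|\le C(1+|s|)$ for $|s|\le R$.

Duhamel's formula on the imaginary axis gives, for $0\le r\le R$,
$$|Y^+(ir,k)|\le CR+C\int_r^R\frac{|Y^+(is,k)|}{1+s}\,ds .$$
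By Gronwall's inequality, $|Y^+(0,k)|\le CR^{C}$.

**The case $\kappa=0$.** Let $0<|k|\le1$, and rescale $z$ so that $|k|=1$. The bound $|u|+|q|\le C_4|z|^{-2}$ is invariant under this scaling. All constants below depend only on $C_4$. Write $\psi=\psi^+$ and
$$\mathcal N(R)=\sup_{|z|\ge R}(|m|+|\nabla m|)<\infty .$$

For $a\in\mathbb N+\frac12$ and $f\in C^2_c(\mathbb C)$ we have the Carleman inequality
$$a\,\big\||z|^{a-1}f\big\|_2\le2\,\big\||z|^{a+1}\Delta f\big\|_2 .$$
Indeed, in logarithmic polar coordinates the conjugated Laplacian has symbol $(i\xi-a)^2-j^2$, with $\xi\in\mathbb R$ and $j\in\mathbb Z$. Its modulus is at least $a/2$.

Fix $a\ge16C_4$. Apply the inequality to $\psi$ cut off between the radii $R$ and $R+1$, and absorb the potential term. Together with interior estimates, this gives, for $R\geq2$,
$$\big\||z|^{a-1}\psi\big\|_{L^2(|z|<R)}\le Ce^{2R}\mathcal N(R),\qquad\mathcal N(1)\le Ce^{3R}\mathcal N(R).\tag{11}$$

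Next let $\varphi$ be a smooth radial mollifier supported in the unit disc, and put $\tilde\psi=\varphi*\psi$. Then
$$\partial\bar\partial\tilde\psi=-\varphi*(u\psi),\qquad(\partial^3+\bar\partial^3-k^3)\tilde\psi=-3\varphi*(q\psi_z+\bar q\psi_{\bar z}).$$
Let $\tilde Y$ be $e^{-kz}$ times the jet of $\tilde\psi$, formed with $Q=0$. It solves the constant system with a source bounded by $C|z|^{-2}\mathcal N(R-1)$ on $|z|\ge R$, since all additional derivatives fall on $\varphi$. It tends to $E^+(k)$, since $\varphi*e^{kz}=e^{kz}$.

Apply Lemma 4 on the line through $z$ perpendicular to $z$. This gives $|\tilde Y|\le C+CR^{-1}\mathcal N(R-1)$ for $|z|\ge R$.

Moreover $\psi-\tilde\psi=-4\Gamma*(u\psi)$, where $\Gamma=\frac1{2\pi}(\log|z|-\varphi*\log|z|)$ lies in $W^{1,1}$ and is supported in the unit disc. Therefore
$$\mathcal N(R)\le C+CR^{-1}\mathcal N(R-1).$$
Iterating over integers gives $\mathcal N(R)\le Ce^C+C^{R-1}\mathcal N(1)/R!$. By (11), the last term can be absorbed for a fixed large $R$. So $\mathcal N(R)\le C$, and (11) bounds $\||z|^{a-1}m\|_{L^2(|z|<1)}$.

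In the original variables this gives
$$\big\||z|^{a-1}m(\cdot,k)\big\|_{L^2(|z|<1)}\le C|k|^{-a}.$$
The series (8) converges for all $k\neq0$. By Cauchy's estimates, $m_j=0$ on the unit disc for $j>a$. Thus $Y^+(0,k)$ has at most a pole at $0$.

### 5.2. The dependence on $z$

Let $\eta^\pm(z,k)$ be the row of $M(z,P(k))^{-1}$ dual to $Y^\pm(z,k)$. It is rational in the three roots of $P=P(k)$, and symmetric in the two roots other than $k$. So it is rational in $k$.

It has no poles outside $Z$. Indeed, $\eta^+$ solves the adjoint of the system for $Y^+$, and tends to the dual row in (6) as $|z|\to\infty$. Lemmas 4 and 5, transposed, bound it near any $k_1\notin Z$. The case of $\eta^-$ follows by conjugation.

Consider pairs $(n^+,n^-)$ of rational functions of $k$ that equal $1$ at infinity and have poles only in $Z$, with orders at most the bound from §5.1. They form a finite-dimensional affine space. For fixed $z$ put
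$$\Xi(k)=e^{kz}n^+(k)\eta^+(0,k)+e^{k\bar z}n^-(k)\eta^-(0,k),\qquad \mathcal T(\lambda)=\sum_{P(k)=\lambda}\Xi(k).$$

*We claim that $\mathcal T$ is entire if and only if $n^\pm=m^\pm(z,\cdot)$.* The transfer matrix from $0$ to $z$ is
$$U=M(z,\lambda)\operatorname{diag}(e^{k_jz},e^{k_j\bar z})M(0,\lambda)^{-1}.$$
So $\mathcal T=\mathbf nM(z,\lambda)^{-1}U$, where $\mathbf n$ is the row of the six values $n^\pm(k_j)$. Let $\mathbf m$ be the first row of $M(z,\lambda)$, so that $\mathbf mM^{-1}$ is constant. Then $\mathcal T$ is entire exactly when $(\mathbf n-\mathbf m)M^{-1}$ is entire. The latter tends to zero at infinity by (10), which proves the claim.

The condition that $\mathcal T$ be entire consists of the equations
$$e^{-k_*z}\operatorname*{Res}_{k=k_*}\,(P(k)-P(k_*))^j\,\Xi(k)P'(k)=0,\qquad k_*\in Z,\quad j\ge0,$$
of which finitely many are nontrivial. These are affine equations for the partial-fraction coefficients of $n^\pm$. Their coefficients lie in $\mathbb C[x,y]$ if $\kappa=0$, and in $\mathbb C[x,y,e^{\pm2iy}]$ if $\kappa=-1$.

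The system has exactly one solution for every $z$. Choose a maximal minor that is not identically zero; it is nonzero on a dense open set. By Cramer's rule, the coefficients of $m$ belong to the field $\mathcal F=\mathbb C(x,y)$, respectively $\mathcal F=\mathbb C(x,y,e^{2iy})$. By (8), $u,q\in\mathcal F$.

In particular $V(\cdot,y)$ is rational for all $y$ outside a discrete set. If $V$ decays faster than every power, it therefore vanishes.

### 5.3. The mass

If $u\not\equiv0$, then $m$ has a pole at some $k_*\in Z$. Let $\rho\not\equiv0$ be the leading polar coefficient. Then $\rho\in\mathcal F\cap C_0$, and $\psi=e^{k_*z}\rho$ satisfies $L\psi=0$ and $A\psi=P(k_*)\psi$.

Suppose $\kappa=0$. In a suitable sector, expand $\rho,u,q$ at infinity into homogeneous rational functions. The leading term of $\rho$ has degree $-d$ for an integer $d\ge1$. It is harmonic, because $u$ has degree at most $-3$. So it equals $a_1z^{-d}+a_2\bar z^{-d}$. By (2), the leading part of $A\rho=0$ gives
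$$-d(d+1)(d+2)+3\beta d=0 .$$

Suppose $\kappa=-1$. Then $k_*=\pm1$ by Lemma 7. Using $L\psi=0$, the eigenvalue equation becomes
$$\psi_{xxx}+3(u\psi)_x+3(\operatorname{Re}q-1)\psi_x+3(\operatorname{Im}q)\psi_y=-2k_*\psi .$$
For $y$ in a suitable interval, $\rho,u,q$ have convergent expansions in $1/x$ with coefficients analytic in $y$. We have $u=O(x^{-3})$ and $q=-\beta x^{-2}+O(x^{-3})$. Also $\psi=e^{k_*x}(a_1(y)x^{-d}+\cdots)$, with $a_1\not\equiv0$ and an integer $d\ge1$. The coefficient of $e^{k_*x}x^{-d-2}$ gives $\beta=d(d+1)$.

Since $\int V=-4\pi\beta$, Theorem 2 follows. ∎

## 6. Proof of Theorem 3

It suffices to treat $\kappa=0$ and $\kappa=-1$. In both cases we construct a real-analytic $\tau>0$ and put
$$u=2\partial\bar\partial\log\tau,\qquad q=2\partial^2\log\tau.\tag{12}$$
Then $V=-2\Delta\log\tau$, and $\bar\partial q=\partial u$ holds automatically.

### 6.1. Stationary waves

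We use a recursion of Loutsenko [L], whose short proof we include. Call a pair of polynomials $(p,a)$ *admissible* if they are coprime, have only simple zeros, and satisfy
$$p''a-4p'a'+4pa''=0.\tag{13}$$
Evaluating (13) at the zeros of $a$ and of $p$ shows that $p/a^2$ and $a^4/p^2$ have no residues. So
$$\tilde a=a\int p/a^2,\qquad\tilde p=p\int a^4/p^2$$
are polynomials. By reduction of order, $(p,\tilde a)$ and $(\tilde p,a)$ satisfy (13). For generic integration constants both pairs are coprime. The identities $a\tilde a'-a'\tilde a=p$ and $p\tilde p'-p'\tilde p=a^4$ then show that both pairs are admissible, and that $a$ and $\tilde a$ are coprime.

Start from $p_0=a_0=1$ and alternate the two steps:
$$(p_n,a_n)\to(p_n,a_{n+1})\to(p_{n+1},a_{n+1}).$$
By induction, $\deg a_n=n(3n-1)/2$ and $\deg p_n=n(3n+2)$.

Take $\tau=|a_n|^2+|a_{n+1}|^2>0$. Then $u=2|p_n|^2/\tau^2$, and by (13),
$$F=2\bar p_n\tau^{-3}\big(p_n''\tau-4p_n'\,\partial\tau+4p_n\,\partial^2\tau\big)=0 .$$
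So (1) holds. Moreover $q\to0$, and $u$ and all its derivatives are $O(|z|^{-6n-4})$.

### 6.2. A Moutard identity

The next lemma is a form of the iterated Moutard transformation; compare [AN, TT]. Primes denote $\partial$, and the functions need not be holomorphic.

**Lemma 8.** *Let $\mathcal A=\partial^3+3Q_0\partial$. Let $\mathbf f$ be a column of functions, and $S$ an invertible skew-symmetric matrix with $S'=\mathbf f\mathbf f'^T-\mathbf f'\mathbf f^T$. Put $\theta=\operatorname{Pf}S$, $\phi=S^{-1}\mathbf f$ and*
$$\mathcal C=\mathbf f(\mathcal A\mathbf f)^T-(\mathcal A\mathbf f)\mathbf f^T-2(\mathbf f'\mathbf f''^T-\mathbf f''\mathbf f'^T).$$
*Then $\big(\mathcal A+6(\log\theta)''\partial\big)\phi=S^{-1}(\mathcal A\mathbf f-\mathcal C\phi)$.*

*Proof.* Put $\phi_j=S^{-1}\mathbf f^{(j)}$, $a_{ij}=\mathbf f^{(i)T}\phi_j=-a_{ji}$, $a=a_{10}$ and $b=a_{20}$. Differentiation gives
$$(\log\theta)'=a,\qquad a'=b-a^2,\qquad b'=a_{30}+a_{21}-ab,$$
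$$\phi_0'=\phi_1-a\phi_0,\qquad\phi_1'=\phi_2-a\phi_1,\qquad\phi_2'=\phi_3-b\phi_1+a_{21}\phi_0 .$$
Both sides of the identity therefore equal
$$\phi_3-2a\phi_2+2b\phi_1-a_{30}\phi_0+3Q_0(\phi_1-a\phi_0).\qquad∎$$

### 6.3. Holomorphic data for moving waves

Fix $n\ge1$, and from now on let $N=n(n+1)/2$. Give $z$ weight 1 and a parameter $s$ weight 3. Consider Schur functions whose complete symmetric functions have generating series $H(\zeta)=e^{z\zeta+s\zeta^3}$. Let $\Theta_n(z,s)$ be the Schur function of the partition $(n,n-1,\dots,1)$, with $\Theta_0=1$. It is homogeneous of weight $N$ and has degree $N$ in $z$. We use two sets of known facts.

**(S1)** Let $I=\{n-1,n-3,\dots\}\cap[0,\infty)$. The hook Schur functions $s_{(i|j)}$ satisfy
$$\frac{H(\zeta)/H(\eta)-1}{\zeta-\eta}=\sum_{i,j\geq0}s_{(i|j)}\zeta^i(-\eta)^j,\qquad\Theta_n=\det\big(s_{(i|j)}\big)_{i,j\in I}.$$
The second identity is Giambelli's formula. See [M, §I.3].

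**(S2)** Up to scaling, $\Theta_n(z,1)$ is the $n$th Yablonskii–Vorob'ev polynomial [KO]. Its zeros are simple, and none is a zero of $\Theta_{n-1}(z,1)$ [FOU, T]. The quotient $\rho=\Theta_{n-1}/\Theta_n$ satisfies $\rho''+2(\log\Theta_n)''\rho=0$ [AM].

**Proposition 9.** *There are polynomials $\theta,p,r$ in $z$, of degrees $N,N-n,N-n$, with the following properties.*

1. *For $Q_0=-1+2(\log\theta)''$, the functions $f=e^zp/\theta$ and $g=e^{-z}r/\theta$ satisfy*
$$f'''+3Q_0f'=-2f,\qquad g'''+3Q_0g'=2g.\tag{14}$$
2. *The zeros of $\theta$ are simple, and $\operatorname{Re}(p\bar re^{2iy})>0$ at each of them.*

*Proof.* **Step 1: a Pfaffian.** Let $k(\zeta)=1+\zeta+O(\zeta^2)$ solve $k^3-3k=-2+3\zeta^2$. Put
$$e_\pm(\zeta)=\Big(\frac{dk/d\zeta}{2k}\Big)^{1/2}\exp\big(\pm(k(\zeta)z+s\zeta^3)\big).$$
With $k=k(\zeta)$ and $l=k(\eta)$, define
$$S^{\pm\pm}=\frac{l-k}{l+k}\,e_\pm(\zeta)e_\pm(\eta),\qquad S^{+-}=\frac1{\zeta-\eta}-\frac{k+l}{k-l}\,e_+(\zeta)e_-(\eta),$$
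and $S^{-+}(\zeta,\eta)=-S^{+-}(\eta,\zeta)$. The normalization of $e_\pm$ cancels the pole at $\zeta=\eta$.

Let $\mathbf f$ consist of the coefficients of $\zeta^i$, $i\in I$, first in $e_+$ and then in $e_-$. Let $S$ be the skew-symmetric block matrix of the coefficients of $\zeta^i\eta^j$, $i,j\in I$, in the four kernels. Then $S'=\mathbf f\mathbf f'^T-\mathbf f'\mathbf f^T$.

Take $\mathcal A=\partial^3-3\partial$. Since $\mathcal Ae_\pm=\pm(-2+3\zeta^2)e_\pm$, we have $\mathcal A\mathbf f=J\mathbf f$, where
$$(J\mathbf f)^\pm_i=\pm(-2\mathbf f_i^\pm+3\mathbf f^\pm_{i-2}).$$
Entries with index outside $I$ are read as zero.

For two exponentials $e^{az},e^{bz}$, the entry of $\mathcal C$ is $\frac{b-a}{b+a}e^{(a+b)z}$ times the sum of their $\mathcal A$-eigenvalues. The additional term $1/(\zeta-\eta)$ in $S^{+-}$, multiplied by the sum $3(\zeta^2-\eta^2)$ of the eigenvalues, gives $3(\zeta+\eta)$. This contains no monomial $\zeta^i\eta^j$ with $i\equiv j \pmod 2$. Hence
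$$\mathcal C=JS+SJ^T.\tag{15}$$

**Step 2: weights and parity.** Multiply the rows and columns of the block $\pm$ by $e^{\mp z}$. This leaves $\theta=\operatorname{Pf}S$ unchanged and makes all entries polynomials in $z,s$.

In the diagonal blocks, the $(i,j)$ entry has weight at most $i+j$. In the block $+-$ it has weight at most $i+j+1$, with top part $(-1)^{j+1}s_{(i|j)}$ by (S1). Since $\sum_{i\in I}(2i+1)=N$, the polynomial $\theta$ has top part $\pm\Theta_n$. In particular $\deg_z\theta=N$ for every $s$.

The substitution $(z,s)\mapsto(-z,-s)$ exchanges the two blocks of $\mathbf f$ and of $S$. So $\theta(-z,-s)=\pm\theta(z,s)$, and therefore
$$\theta=\pm\Theta_n+(\text{terms of weight}\le N-2).\tag{16}$$

**Step 3: eigenfunctions.** Put $Q_0=-1+2(\log\theta)''$. By Lemma 8 and (15), $\phi=S^{-1}\mathbf f$ satisfies $(\partial^3+3Q_0\partial)\phi=-J^T\phi$. In the second block this reads
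$$(\partial^3+3Q_0\partial)\phi^-_i=-2\phi_i^-+3\phi^-_{i+2}.$$
This block is not identically zero, since the symmetry exchanges the two blocks of $\phi\neq0$. Let $f$ be its nonzero entry with the largest index $i$. Then $f$ satisfies (14).

By the Pfaffian cofactor formula, $f=e^zp/\theta$, where $p$ is a polynomial of weight at most $N-i-1<N$. The function $\rho=p/\theta$ satisfies
$$\rho'''+3\rho''+6(\log\theta)''(\rho'+\rho)=0.\tag{17}$$
For any $s$ with $p(\cdot,s)\not\equiv0$, we have $\rho\sim Cz^{-j}$ for some $j\ge1$. Equation (17) gives $j(j+1)=2N$. So $j=n$ and $\deg_zp=N-n$.

Let $p_*$ be the top-weight part of $p$. The top-weight part of (17) shows that $p_*/\Theta_n$ solves the equation in (S2). Both this solution and $\Theta_{n-1}/\Theta_n$ decay as $z\to\infty$, so their constant Wronskian is zero. Thus $p_*(z,1)$ is a nonzero multiple of $\Theta_{n-1}(z,1)$.

Put $r(z,s)=\pm p(-z,-s)$, with the sign chosen so that its top part is also $p_*$. By the symmetry of $\theta$, the function $g=e^{-z}r/\theta$ satisfies (14).

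**Step 4: choice of $s$.** Let $\xi_1,\dots,\xi_N$ be the zeros of $\Theta_n(\cdot,1)$, and take $s=t^3$ with $t\to+\infty$. A similar limit is used for KP-I lumps in [YY]. By (16) and (S2), the zeros of $\theta$ are simple and equal
$$z_j=t\xi_j+O(1/t).$$
Since $p_*(\xi_j,1)\ne0$, we have $p(z_j)\neq0$ and $r(z_j)/p(z_j)\to1$.

By Dirichlet's simultaneous approximation theorem, there is a sequence $t\to\infty$ along which $e^{2it\operatorname{Im}\xi_j}\to1$ for all $j$. Property 2 holds for large $t$ in this sequence. ∎

### 6.4. The moving waves

Take $\theta,p,r,f,g$ from Proposition 9. By (14), the rational function $f'g''-f''g'-2fg$ has zero derivative. It decays at infinity, so
$$f'g''-f''g'=2fg.\tag{18}$$

Near a zero of $\theta$, in a centered coordinate $\zeta$, write $Q_0=-2\zeta^{-2}+q_0+O(\zeta)$, $f=\sum_{j\ge-1}f_j\zeta^j$ and $g=\sum_{j\ge-1}g_j\zeta^j$. The coefficient of $\zeta^{-2}$ in (14) gives $2f_1=-q_0f_{-1}$ and $2g_1=-q_0g_{-1}$. So $fg'-f'g$ has a pole of order at most two, with residue $2(f_{-1}g_1-f_1g_{-1})=0$.

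Hence there is a rational function $h=O(z^{1-2n})$ with $h'=fg'-f'g$, and $h_1=\theta h$ is a polynomial. For $\epsilon>0$ define
$$T=1+2\epsilon\operatorname{Re}(h+f\bar g),\qquad \tau=|\theta|^2T=|\theta+\epsilon h_1|^2-\epsilon^2|h_1|^2+2\epsilon\operatorname{Re}(p\bar re^{2iy}).$$

**Positivity.** On small fixed discs around the zeros of $\theta$, the function $\operatorname{Re}(p\bar re^{2iy})$ has a positive lower bound. So $\tau>0$ there for small $\epsilon$. Outside these discs $h+f\bar g$ is bounded, so $T\ge\frac12$ for small $\epsilon$. Thus $\tau>0$ everywhere, and (12) defines real-analytic $u$ and $q$.

**The equation.** Off the zeros of $\theta$ we have $u=2\partial\bar\partial\log T$ and $Q=-1+q=Q_0+2\partial^2\log T$. Put $\omega=f+\bar f$ and $\chi=\epsilon(g-\bar g)$. Then
$$T_z=\epsilon\omega g'-\chi f',\qquad T_{\bar z}=\epsilon\omega\overline{g'}+\chi\overline{f'},\qquad T_{z\bar z}=\epsilon\big(f'\overline{g'}+\overline{f'}g'\big).$$
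Since $\omega$ is harmonic,
$$L(\omega/T)=T^{-2}\big(\omega T_{z\bar z}-f'T_{\bar z}-\overline{f'}T_z\big)=0 .$$

Apply Lemma 8 with $\mathcal A=\partial^3+3Q_0\partial$, $\mathbf f=(\omega,\chi)^T$ and $S_{12}=T$. It gives
$$A_+(\omega/T)=-2f/T-\mathcal C_{12}\,\omega/T^2 .$$
By (14) and (18), $\mathcal C_{12}=2\epsilon(\bar fg-f\bar g)$, which is purely imaginary. Since $\omega/T$ is real, adding the conjugate identity gives $A(\omega/T)=-2\,\omega/T$.

Now (3) yields $(\partial F+\bar\partial\bar F)\,\omega/T=0$. The function $\omega$ is nonzero on a dense set, so (1) holds everywhere.

**Decay and mass.** We have $T\to1$ at infinity, and every derivative of $T$ of positive order is $O(|z|^{-2n})$. So $u$ and all its derivatives are $O(|z|^{-2n})$, and $q=O(|z|^{-2})$. By the divergence theorem,
$$\int V=-2\int\Delta\log\tau=-8\pi N=-4\pi n(n+1).$$
In particular $V\not\equiv0$. This proves Theorem 3. ∎

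For $n=1$ one may take $\theta=z$, $p=r=1$, $h_1=2$ and $\epsilon=\frac14$. After a translation this is the example in Section 1. Its $\tau$ is positive because $y^2+\frac12\cos2y\ge\frac12$.
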